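\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Heisenberg scaling of spin squeezing in every fluctuation plane
of an extended, high-spin Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contact interactions can squeeze a spinor Bose gas in several planes of
spin fluctuations and in many spatial modes, but the squeezing predicted
after a quench saturates, near 20 dB for $^{87}$Rb. We prove that this
ceiling can be removed with one-atom control fields. We treat a rapidly
driven gas of any integer spin $f\geq1$ on a three-dimensional lattice, at
weak interaction and high filling, with the full nonlinear, multi-mode
averaged Hamiltonian. For most values of a small static bias, its ground
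state in a suitable weak field has a squeezing parameter of order $1/N$ in
all $2f$ planes at once. This is the optimal scaling with atom number $N$,
and it holds at fixed density and fixed interaction strengths. In the same
state, most pixels of side $\ell$ have a squeezing parameter at most of
order $1/\ell$. The state can be reached adiabatically from an
uncorrelated spin state; we do not bound the time this takes.
\end{abstract}

An ensemble of $N$ uncorrelated atoms measures a small rotation with a
variance of order $1/N$. Spin squeezing multiplies this variance by a
factor $\xi^2<1$, which the uncertainty principle restricts to
$\xi^2\geq1/N$, the Heisenberg limit \cite{ku,wineland}. When all atoms
share one spatial mode, this scaling is reached by counter-twisting
dynamics \cite{ku} and by ground states of collective Hamiltonians
\cite{sm}. A large cloud, however, has many spatial modes, and its atoms
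interact only where they meet.

Sau, Leslie, Cohen and Stamper-Kurn \cite{sau} showed that a cloud of
spin-$f$ atoms offers $2f$ planes of spin fluctuations in each spatial
mode. For a quenched ferromagnetic $f=1$ condensate they predicted
squeezing in many modes, of a kind later observed in a single mode
\cite{hamley}. They also found that nonlinearities end the squeezing, at a
level scaling as $N^{-1/2}$ in one mode and at 20 to 24 dB for typical
$^{87}$Rb samples. A floor independent of $N$ was later derived for
quenched two-component condensates, even at zero temperature
\cite{sinatra}.

Work on lattice spins has gone further. With short-range interactions of
fixed strength, $\xi^2\sim N^{-2/5}$ is predicted after a quench
\cite{block}, and $\xi^2\sim N^{-1/2}$ after slowly lowering a
symmetry-breaking field \cite{comparin}. Heisenberg scaling is predicted
for gap-protected dynamics of spin-1/2 \cite{koyluoglu} and spin-1
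\cite{bahamnia} arrays. For short-range couplings in a sample of side $L$,
these last schemes need a protecting interaction that exceeds the
squeezing interaction by a factor of order $L^2$, so that only the uniform
mode is amplified. At a fixed ratio the squeezing stops improving with $N$
\cite{duha}. All these predictions for extended systems rest on effective
theories and numerical simulation.

Here we prove Heisenberg scaling for on-site interactions of fixed
strength, in all $2f$ planes, together with squeezing of spatially
resolved measurements. To our knowledge, this scaling has not previously
been established at fixed short-range couplings even for one plane. We use
the ground-state route of Comparin \emph{et al.}\ \cite{comparin}, and show
that the field can be lowered to order $N^{-2}$, beyond the order $N^{-1}$
considered there. The main difficulty is to prove that the gas remains
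polarized, for which we need Bose--Einstein condensation in the
thermodynamic limit. Proofs of condensation for the scalar continuum gas
were recently announced \cite{openai}. We give a short, self-contained
variational proof for the inhomogeneous lattice mixture required here.

\section{Squeezing in all planes for arbitrary spin}
\label{sec:planes}

Let $|\alpha\rangle$, $\alpha=1,\dots,d$, be an orthonormal basis of spin
states, with $d=2f+1$. Our reference coherent spin state has every atom in
$|\psi\rangle=d^{-1/2}\sum_\alpha|\alpha\rangle$. Choose $2f$ real
orthonormal vectors $|v_a\rangle=\sum_\alpha v_{a\alpha}|\alpha\rangle$
orthogonal to $|\psi\rangle$, and define
\begin{equation}
y_a=\sqrt d\sum_\alpha v_{a\alpha}|\alpha\rangle\langle\alpha|,\qquad
x_a=i\big(|v_a\rangle\langle\psi|-|\psi\rangle\langle v_a|\big).
\end{equation}
Since $y_a|\psi\rangle=|v_a\rangle$ and $x_a|\psi\rangle=i|v_a\rangle$,
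these operators act on the coherent state as the two quadratures of the
$a$th plane of Ref.~\cite{sau}. For a real mode function $A(r)$, let $Y_a$
and $X_a$ be the sums of $A(r)y_a$ and $A(r)x_a$ over all atoms. The $Y_a$
are population differences, so one state-resolved image measures them for
all planes and all mode functions.

A small rotation $\exp(-i\sum_b\theta_bX_b)$ shifts $\langle Y_a\rangle$ by
$\sum_bG_{ab}\theta_b$, where $G_{ab}=\langle i[X_b,Y_a]\rangle$. If
$\mathcal C$ is the covariance matrix of the $Y_a$, the estimated angles
have covariance $G^{-1}\mathcal C(G^{-1})^{T}$. We define
\begin{equation}
\xi_A^2=4\cN_A\,\big\|G^{-1}\mathcal C(G^{-1})^{T}\big\|,\qquad
\cN_A=\sum_rA(r)^2\langle n_r\rangle ,
\end{equation}
where $n_r$ is the atom number at position $r$. This is the largest
eigenvalue of a squeezing matrix \cite{gessner} (see also \cite{lin} for
multilevel atoms). It describes the \emph{least} squeezed combination of
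the $2f$ angles, and it accounts for loss of contrast. The coherent state
has $\mathcal C=\cN_A$, $G=2\cN_A$ and $\xi_A^2=1$.

For $A=1$ and $N$ atoms, the estimator
$\hat\theta_1=\sum_a(G^{-1})_{1a}Y_a$ obeys
$\langle i[X_1,\hat\theta_1]\rangle=1$, while $\Var X_1\leq N^2$. The
uncertainty relation therefore gives
\begin{equation}
\xi^2\geq1/N. \label{eq:HL}
\end{equation}

To bound $\xi_A^2$ from above, let $\cN_A^\perp$ be the part of $\cN_A$
due to atoms in states orthogonal to $|\psi\rangle$. The normalized
one-atom spin density matrix, weighted by $A^2$, differs from
$|\psi\rangle\langle\psi|$ by at most $2(\cN_A^\perp/\cN_A)^{1/2}$ in trace
norm. Real unit combinations of the $x_a$ and of the $y_a$ have norms at
most $1$ and $\sqrt d$. Hence
$\|G-2\cN_A\|\leq4(d\,\cN_A\cN_A^\perp)^{1/2}$, and
\begin{equation}
\xi_A^2\leq\frac4{\cN_A}\sum_a\Var Y_a
\qquad\text{whenever}\qquad \cN_A^\perp\leq\frac{\cN_A}{16d}.
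\label{eq:criterion}
\end{equation}

\section{Spin squeezing in an extended lattice gas}

We place the atoms on a periodic cubic lattice of $V=L^3$ sites, $L\geq3$,
with Bose operators $b_{r\alpha}$, occupations $n_{r\alpha}$, and
$n_r=\sum_\alpha n_{r\alpha}$. The Hamiltonian is $H=H_0+qN^\perp$, where
$N^\perp$ counts the atoms in spin states orthogonal to $|\psi\rangle$ and
\begin{align}
H_0={}&J\sum_{\langle rr'\rangle,\alpha}
(b_{r\alpha}-b_{r'\alpha})^\dagger(b_{r\alpha}-b_{r'\alpha})
-\sum_{r,\alpha}(\mu+h_{r\alpha})n_{r\alpha}\nonumber\\
&+\frac{U_0}2\sum_rn_r(n_r-1)
+\frac{U_1}2\sum_{r,\alpha}n_{r\alpha}(n_{r\alpha}-1).
\label{eq:H}
\end{align}
Here $J,U_1,\mu>0$ and $U_0\geq0$, and $h_{r\alpha}$ is a weak static bias.

\subsection{Contact interactions under one-atom control}
\label{sec:control}

For $f=1$, take the $|\alpha\rangle$ to be the three Cartesian polar
states. The contact interaction \cite{ho} on one site is then
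\begin{equation}
\frac{c_0+c_2}2\,n(n-1)
-\frac{c_2}2\sum_{\alpha,\beta}b_\alpha^{\dagger2}b_\beta^2 .
\end{equation}
A large biaxial quadratic Zeeman shift separates the three states, so that
the terms with $\alpha\neq\beta$ average away in the rotating frame. This
leaves (\ref{eq:H}) with $U_0=c_0+c_2$ and $U_1=-c_2$, which is positive
for the ferromagnetic gas of Ref.~\cite{sau}. Resonant drives supply the
term $qN^\perp$. The state $|\psi\rangle$ is polar along $(1,1,1)$, the
$X_a$ are its transverse magnetizations, and the $Y_a$ are components of
the nematicity.

The same Hamiltonian is available for every integer $f\geq1$, provided the
scattering lengths are nonnegative and not all equal. Let $\mathcal U\geq0$
be the contact interaction on the symmetric two-spin space, and put
$\Lambda(e)=\langle ee|\mathcal U|ee\rangle$. Use global pulses \cite{choi}
to cycle through the finite group generated by permutations of the basis
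and by phases $e^{2\pi i/3}$ on single basis states, keeping the one-atom
fields constant in the pulsed frame. The averaged interaction has the form
in (\ref{eq:H}), with $U_0\geq0$ and
$U_0+U_1=d^{-1}\sum_\alpha\Lambda(\alpha)$. Averaging preserves the trace.
Thus $U_1>0$ exactly when $d^{-1}\sum_\alpha\Lambda(\alpha)$ exceeds the
mean eigenvalue of $\mathcal U$, which is also its own average over all
bases.

If no basis gave $U_1>0$, then by continuity $\sum_\alpha\Lambda(\alpha)$
would be the same for all bases. Gleason's theorem \cite{gleason} states
that, for $d\geq3$, a nonnegative function of unit vectors with this
property is a Hermitian quadratic form. Rotational invariance would make
this form constant. Then $\mathcal U$, which is determined by $\Lambda$,
would be a multiple of the identity, contrary to assumption.

In both constructions the Hilbert space at fixed $N$ and $L$ has finite
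dimension, so the evolution converges to that under $H$ as the driving
becomes fast. From here on we treat $H$ without approximation.

\subsection{Measurement modes and main result}

Define the nominal filling $\nu$, the spin interaction energy $g$ and the
total coupling $U$ by
\begin{equation}
\mu=(U_0+U_1/d)\,\nu,\qquad g=U_1\nu/d,\qquad U=U_0+U_1 .
\end{equation}
We assume weak interactions and high filling, in the sense that
\begin{equation}
U\leq\eps\min(J,g) \label{eq:regime}
\end{equation}
for a small number $\eps$. This condition does not involve $L$. It implies
$\nu\geq d/\eps$.

The whole cloud is measured by the mode $A_0=1$. To describe imaging, we
divide the lattice into cubic pixels $j=1,\dots,(L/\ell)^3$, where
$\ell\geq2$ divides $L$. The mode $A_j$ equals
$\prod_{c=1}^3\sin(\pi r_c/\ell)$ in coordinates $0\leq r_c<\ell$ within
pixel $j$, and vanishes elsewhere. We write $Y_{ja}$, $\cN_j$,
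$\cN_j^\perp$ and $\xi_j^2$ for the quantities of
section~\ref{sec:planes}.

For the bias we take
\begin{equation}
\sum_{r,\alpha}h_{r\alpha}n_{r\alpha}=\sum_{j\geq0}\sum_as_{ja}Y_{ja},
\qquad |s_{ja}|\leq\sigma=\frac{\sqrt\eps\,g}{2d},
\end{equation}
so that $|h_{r\alpha}|\leq\sqrt\eps\,g$. The $s_{ja}$ are known settings,
held fixed from shot to shot. To say that a property holds for most
settings, we draw them independently and uniformly from
$[-\sigma,\sigma]$, and write $\E$ for the average.

Ground states are taken over all atom numbers, with the smallest $N$
chosen in case of a tie. They thus have a definite $N$. For $q>0$ the
ground state at given $N$ is unique by the Perron--Frobenius theorem, since
the off-diagonal elements of $H$ are nonpositive and connect all
occupation states.

\medskip\noindent\textbf{Theorem.} \emph{For every $d\geq2$ and
$0<\eta<1$ there are positive constants $\eps_0$ and $K$, depending only on
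$d$ and $\eta$, with the following property. Let (\ref{eq:regime}) hold
with $\eps\leq\eps_0$, and let $q\geq q_*=Kg/(\nu V)^2$. Then the ground
state has $\nu V/2\leq N\leq2\nu V$. For each $j\geq0$, with probability at
least $1-\eta$ over the bias, it satisfies
\begin{equation}
\xi_j^2\leq\frac{960\,d^2}{\eta}\sqrt{\frac{e_j}g},\qquad
e_0=q,\qquad e_j=q+\frac{3\pi^2J}{\ell^2}\quad(j\geq1).
\label{eq:main}
\end{equation}
At $q=q_*$ these bounds give, with $C$ depending only on $d$ and $\eta$,}
\begin{equation}
\frac1N\leq\xi_0^2\leq\frac CN,\qquad\qquad
\xi_j^2\leq C\,\frac{\sqrt{J/g}}{\ell}\quad(j\geq1).
\label{eq:heis}
\end{equation}

The length $\sqrt{J/g}$ is the spin healing length in lattice units.
Following (\ref{eq:criterion}), we bound $\cN^\perp_j$ in
section~\ref{sec:order} and the variances in section~\ref{sec:local}.
Constants implied by $O(\cdot)$ depend only on $d$, and $\eps$ is always
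taken sufficiently small.

\section{Polarization of the gas by a weak field}
\label{sec:order}

The results of this section hold for every setting of the bias. We write
$E_0$ for the lowest eigenvalue of $H_0$ over all atom numbers.

\subsection{Bounds on the density}

Consider a ground state of $H$ with any $q\geq0$ and any potential
$|h_{r\alpha}|\leq h_{\max}$. Put $\rho_r=\langle n_r\rangle$ and
$\bar U=U_0+U_1/d$. Removing an atom cannot lower the energy, so
\begin{equation}
0\leq\sum_\alpha\langle b_{r\alpha}^\dagger[H,b_{r\alpha}]\rangle
\leq\frac J2\sum_{r'\sim r}(\rho_{r'}-\rho_r)
-\bar U\rho_r^2+(\mu+U+h_{\max})\rho_r .
\end{equation}
We used $b^\dagger b'+b'^\dagger b\leq b^\dagger b+b'^\dagger b'$ and
$\sum_\alpha n_{r\alpha}^2\geq n_r^2/d$, and dropped the nonpositive term
proportional to $q$. At a site where $\rho_r$ is largest, the sum over
neighbours is nonpositive. Therefore, at every site,
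\begin{equation}
\rho_r\leq\nu+(U+h_{\max})/\bar U. \label{eq:max}
\end{equation}
For our bias this gives $\rho_r\leq2\nu$.

We also apply (\ref{eq:max}) to a ground state of $H_0-U_0n_r$, for which
$h_{\max}=\sqrt\eps\,g+U_0$. Its energy is at least $E_0-U_0\rho_r$. As
$U_0\leq\bar U$, we obtain the operator inequality
\begin{equation}
H_0-U_0n_r\geq E_0-U_0\nu-2U-\sqrt\eps\,g. \label{eq:op}
\end{equation}

Next, let $\delta n_{r\alpha}=n_{r\alpha}-\nu/d$ and
$D=\sum_{r,\alpha}\langle\delta n_{r\alpha}^2\rangle$. The interaction and
chemical potential terms on one site equal
\[
\tfrac12U_0(n_r-\nu)^2+\tfrac12U_1\sum_\alpha\delta n_{r\alpha}^2
-\tfrac12Un_r-\tfrac12\mu\nu .
\]
The Glauber coherent state with all amplitudes $\sqrt{\nu/d}$ has energy
$-\mu\nu V/2-(\nu/d)\sum h_{r\alpha}$ for every $q$. Comparing the ground
state with it gives
\[
\tfrac12U_1D\leq U\nu V+\sum_{r,\alpha}h_{r\alpha}
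\langle\delta n_{r\alpha}\rangle
\leq\eps g\nu V+\tfrac14U_1D+dV\eps g^2/U_1 ,
\]
and hence
\begin{equation}
D\leq8\eps\nu^2V/d. \label{eq:D}
\end{equation}
By the Cauchy--Schwarz inequality, each component has mean population
$[1+O(\sqrt\eps)]\,\nu V/d$. This proves the stated bounds on $N$.

\subsection{Condensation of each component}

At $q=0$ the populations $N_\alpha$ are conserved. Let $\Psi$ be a
normalized ground state of $H_0$ with definite populations. As a function
of the atomic positions it is symmetric within each component and, by the
Perron--Frobenius theorem, strictly positive. With
$\bar b_\alpha=V^{-1/2}\sum_rb_{r\alpha}$, we show that
\begin{equation}
\langle\bar b_\alpha^\dagger\bar b_\alpha\rangle_\Psi
\geq[1-O(\sqrt\eps)]\,\nu V/d. \label{eq:BEC}
\end{equation}
The idea is to insert an atom at a random site and show that it cannot be
picked out afterwards. As in the path-integral argument of
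Ref.~\cite{openai}, a second moment is controlled because all costs cancel
except those of encounters between two copies. Here the cancellation
follows from an algebraic identity between trial states.

Fix $\alpha$. Let $Z$ denote a configuration with one extra atom of this
component, the $\alpha$ atoms being at $r_0,\dots,r_{N_\alpha}$. Write
$Z\setminus i$ for $Z$ with atom $i$ deleted, and define
\begin{equation}
\Psi_i(Z)=\frac{\Psi(Z\setminus i)}{\sqrt{(N_\alpha+1)V}},\quad
R=\Big(\sum_i\Psi_i^2\Big)^{1/2},\quad
u_i=\frac{\Psi_i}R,\quad \Phi_{ik}=Ru_iu_k ,
\end{equation}
for $0\leq i,k\leq N_\alpha$. Then $\sum_iu_i^2=1$ at each $Z$, and
$\|R\|^2=\sum_i\|\Psi_i\|^2=\sum_{i,k}\|\Phi_{ik}\|^2=1$. Bose symmetry
gives
\begin{equation}
u_i(Z)=u_k(Z)\qquad\text{whenever } r_i=r_k. \label{eq:same}
\end{equation}

The kinetic energy of a real function $F$ is
$T[F]=J\sum[F(Z)-F(Z')]^2$, summed over unordered pairs of configurations
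that differ by one hop. Let $T_i[F]$ be the part due to hops of atom $i$.
For one such pair, mark values at $Z'$ by primes and put
$c=\sum_iu_iu_i'$. Expanding the squares gives
\begin{equation}
(R-R')^2+\sum_{i,k}(\Phi_{ik}-\Phi_{ik}')^2-2\sum_i(\Psi_i-\Psi_i')^2
=-2RR'(1-c)^2\leq0. \label{eq:kin}
\end{equation}

Let $W(Z)$ be the potential energy, including $\mu$ and $h$. Deleting atom
$i$ lowers it by
\begin{equation}
w_i=U_0\,n_{r_i}(Z\setminus i)+U_1\sum_{k\neq i}\delta_{r_ir_k}
-\mu-h_{r_i\alpha}.
\end{equation}
Because $\sum_iu_i^2=1$, we have at each $Z$
\begin{equation}
WR^2+\sum_{i,k}(W-w_i-w_k)\Phi_{ik}^2=2\sum_i(W-w_i)\Psi_i^2 .
\label{eq:pot}
\end{equation}
Each $\Psi_i$ is independent of $r_i$ and is a ground state in the other
coordinates. Summing (\ref{eq:kin}) and (\ref{eq:pot}) therefore yields
\begin{equation}
T[R]+\sum_ZWR^2+\sum_{i,k}\mathcal E_{ik}\leq2E_0,\qquad
\mathcal E_{ik}=T[\Phi_{ik}]+\sum_Z(W-w_i-w_k)\Phi_{ik}^2 .
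\label{eq:sum}
\end{equation}

We now bound each term on the left from below. The function $R$ is a
normalized Bose state with one extra atom, so the first two terms add to
at least $E_0$. For $i\neq k$ and fixed $r_i,r_k$, the function
$\Phi_{ik}$ is a Bose state of the remaining atoms. Their potential energy
is $W-w_i-w_k+U\delta_{r_ir_k}$, so $H_0\geq E_0$ gives
\begin{equation}
\mathcal E_{ik}\geq E_0\|\Phi_{ik}\|^2+T_i[\Phi_{ik}]+T_k[\Phi_{ik}]
-U\sum_Z\delta_{r_ir_k}\Phi_{ik}^2 .
\end{equation}
For fixed $r_i$, the function $\Phi_{ii}$ is likewise a Bose state of the
remaining atoms, whose potential energy is $W-w_i$. We drop
$T_i[\Phi_{ii}]\geq0$ and apply (\ref{eq:op}) at $r=r_i$. Since
$\mu-U_0\nu=g$,
\begin{equation}
\mathcal E_{ii}\geq(E_0+g-2U-2\sqrt\eps\,g)\|\Phi_{ii}\|^2
-U_1\sum_{k\neq i}\sum_Z\delta_{r_ir_k}\Phi_{ii}^2 .
\end{equation}
By (\ref{eq:same}), $\Phi_{ii}$ may be replaced by $\Phi_{ik}$ in the last
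term. Also $g-2U-2\sqrt\eps\,g\geq g/2$. Define
\[
\Gamma=\sum_{i\neq k}\sum_Z\delta_{r_ir_k}\Phi_{ik}^2,\qquad
p=\sum_i\|\Phi_{ii}\|^2,\qquad
\mathcal T=\sum_{i\neq k}T_i[\Phi_{ik}].
\]
When the three bounds are inserted in (\ref{eq:sum}), the extensive energy
$2E_0$ cancels exactly, leaving
\begin{equation}
2\mathcal T+\tfrac12gp\leq(U+U_1)\Gamma\leq2U\Gamma. \label{eq:key}
\end{equation}
By (\ref{eq:regime}), $\mathcal T\leq\eps J\Gamma$ and $p\leq4\eps\Gamma$.

The dimension of space enters at this point. The eigenvalues of the
lattice Laplacian are
$\lambda_{\mathbf m}=4\sum_c\sin^2(\pi m_c/L)\geq16|\mathbf m|^2/L^2$, with
integers $-L/2<m_c\leq L/2$. At most $26n^2$ vectors have
$\max_c|m_c|=n$, so
$V^{-1}\sum_{\mathbf m\neq0}\lambda_{\mathbf m}^{-1}\leq13/16<1$. Fourier
expansion and the Cauchy--Schwarz inequality then give, for any function
of one position,
\[
|F(r)|\leq V^{-1/2}\|F\|+(T[F]/J)^{1/2}.
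\]
Apply this to $\Phi_{ik}$ as a function of $r_i$, at the point $r_k$. The
triangle inequality in the other coordinates and in $i\neq k$ gives
$\sqrt\Gamma\leq V^{-1/2}+\sqrt{\mathcal T/J}
\leq V^{-1/2}+\sqrt{\eps\Gamma}$. Thus
\begin{equation}
V(\Gamma+p)\leq\frac{1+4\eps}{(1-\sqrt\eps)^2}=1+O(\sqrt\eps).
\label{eq:flat}
\end{equation}

To deduce (\ref{eq:BEC}), put $P_r=V\sum_{i:\,r_i=r}u_i^2$ and
$Q_r=(d/\nu)\,n_{r\alpha}(Z)$. Let a bar denote the average over a uniform
site $r$ and over $Z$ with weight $R^2$. Then $\overline P=1$ and
$\overline{P^2}=V(\Gamma+p)$, so $\overline{(P-1)^2}=O(\sqrt\eps)$. Under
the weight $R^2$ the occupations are those of $\Psi$ with one atom added at
a uniform site. Hence (\ref{eq:D}) gives
$\overline{(Q-1)^2}\leq2d^2(D+1)/(\nu^2V)=O(\eps)$. For $P,Q\geq0$,
\[
\sqrt{PQ}=\tfrac12(P+Q)-\tfrac12(\sqrt P-\sqrt Q)^2
\geq\tfrac12(P+Q)-(P-1)^2-(Q-1)^2 ,
\]
so $\overline{\sqrt{PQ}}\geq1-O(\sqrt\eps)$. Finally,
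$\bar b_\alpha^\dagger\Psi$ has the wave function $R\sum_iu_i$, and
(\ref{eq:same}) gives $\sum_iu_i=\sqrt{\nu/(dV)}\sum_r\sqrt{P_rQ_r}$. By
Jensen's inequality,
\[
1+\langle\bar b_\alpha^\dagger\bar b_\alpha\rangle_\Psi
=\sum_ZR^2\Big(\sum_iu_i\Big)^2
\geq\frac{\nu V}d\Big(\overline{\sqrt{PQ}}\Big)^2 .
\]
Since $d/(\nu V)\leq\eps$, this proves (\ref{eq:BEC}).

\subsection{Locking of the relative phases}

Fix $0<\kappa<1$. We show that there are $\eps_0$ and $K$, depending only
on $d$ and $\kappa$, such that the ground state of $H$ has
\begin{equation}
\langle N^\perp\rangle\leq3\kappa\nu V
\qquad\text{for } q\geq Kg/(\nu V)^2. \label{eq:pol}
\end{equation}
We do so by building a polarized state of low energy from $\Psi$, in the
spirit of Koma and Tasaki \cite{kt}. In this subsection $N$ is the atom
number of $\Psi$.

The relative phases of the condensates in $\Psi$ are random, so they
should be nearly aligned with a probability independent of $V$. To prove
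this, let $\bar b_\psi=d^{-1/2}\sum_\alpha\bar b_\alpha$ and
$n_{\min}=\min_\alpha\bar b_\alpha^\dagger\bar b_\alpha$. For an integer
$m\geq1$, the terms in the multinomial expansion of $\bar b_\psi^m\Psi$
have different populations and are orthogonal. There are at most
$(m+1)^{d-1}$ terms, and the multinomial coefficients sum to $d^m$. Each
monomial applied to $\Psi$ has squared norm at least
$\langle(n_{\min}-m)_+^m\rangle$. The Cauchy--Schwarz and Jensen
inequalities give
\begin{equation}
\langle(N-N^\perp)^m\rangle_\Psi\geq\|\bar b_\psi^m\Psi\|^2
\geq(m+1)^{1-d}\big(d\langle n_{\min}\rangle-dm\big)_+^m .
\end{equation}
By (\ref{eq:D}) and (\ref{eq:BEC}),
\[
\langle n_{\min}\rangle\geq\min_\alpha N_\alpha
-\sum_\alpha\big(N_\alpha-\langle\bar b_\alpha^\dagger\bar b_\alpha\rangle\big)
\geq[1-O(\sqrt\eps)]\,N/d .
\]
Choose $m$ so that $(m+1)^{1-d}(1-\kappa/4)^m\geq2(1-\kappa/2)^m$. Then
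choose $\eps_0$ so that $d\langle n_{\min}\rangle-dm\geq(1-\kappa/4)N$,
which is possible because $N\geq d/(2\eps)$. It follows that
$\langle(1-N^\perp/N)^m\rangle\geq2(1-\kappa/2)^m$. Thus
$N^\perp\leq\kappa N/2$ with probability at least $(1-\kappa/2)^m$.

Our trial state is $\zeta(N^\perp)\Psi$, where
$\zeta(n)=[1-n/(\kappa N)]_+$. It has $N^\perp\leq\kappa N$, and its
squared norm is at least $(1-\kappa/2)^m/4$. If $\Psi^{(n)}$ is the
component of $\Psi$ with $N^\perp=n$, the equation $H_0\Psi=E_0\Psi$ gives
\begin{equation}
\langle\zeta\Psi|H_0-E_0|\zeta\Psi\rangle
=-\frac12\sum_{n,n'}[\zeta(n)-\zeta(n')]^2
\langle\Psi^{(n)}|H_0|\Psi^{(n')}\rangle. \label{eq:ims}
\end{equation}
Only the $U_1$ and bias terms change $N^\perp$, and they change it by at
most two. Their sum lies between $-B$ and $B$, where
$B=\frac12U_1\sum_rn_r^2+gN$ commutes with $N^\perp$. Each off-diagonal
element in (\ref{eq:ims}) is therefore at most
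$\frac12(\langle\Psi^{(n)}|B|\Psi^{(n)}\rangle
+\langle\Psi^{(n')}|B|\Psi^{(n')}\rangle)$ in magnitude. So (\ref{eq:ims})
is at most $5\langle B\rangle/(\kappa N)^2$, and
$\langle B\rangle=O(g\nu V)$ by (\ref{eq:D}).

The normalized trial state thus has
$\langle H_0\rangle\leq E_0+K'g/(\nu V)$, with $K'$ depending only on $d$
and $\kappa$. For the ground state of $H$, the variational principle and
$H_0\geq E_0$ give
\[
E_0+q\langle N^\perp\rangle\leq E_0+\frac{K'g}{\nu V}+2q\kappa\nu V .
\]
This proves (\ref{eq:pol}) with $K=K'/\kappa$.

\section{Locality and the degree of squeezing}
\label{sec:local}

Let $V_0=V$ and $V_j=\ell^3$ for $j\geq1$, so that
$V_j/8\leq\sum_rA_j^2\leq V_j$. Let $D_j$ be the part of $D$ from pixel
$j$, with $D_0=D$. The distribution of the bias is invariant under
translations by whole pixels. For $q\geq q_*$, equations (\ref{eq:D}) and
(\ref{eq:pol}) therefore give
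\begin{equation}
\E D_j\leq8\eps\nu^2V_j/d,\qquad \E\,\cN_j^\perp\leq3\kappa\nu V_j .
\label{eq:avg}
\end{equation}

\subsection{Fluctuations of one measurement mode}

Fix $Y=Y_{ja}$. Let $\Delta_n>0$ be the excitation energies at the atom
number of the ground state, and define
\[
\chi=2\sum_{n\neq0}\frac{|\langle n|Y|0\rangle|^2}{\Delta_n},\qquad
\Sigma=\sum_{n\neq0}\Delta_n|\langle n|Y|0\rangle|^2
=\tfrac12\langle[Y,[H,Y]]\rangle .
\]
The Cauchy--Schwarz inequality gives the familiar sum-rule bound \cite{ps}
\begin{equation}
\Var Y\leq\sqrt{\chi\Sigma/2}. \label{eq:sumrule}
\end{equation}

Only the hopping and the field $q$ fail to commute with $Y$. They give
\begin{align*}
\Sigma={}&dJ\sum_{\langle rr'\rangle}[A_j(r)-A_j(r')]^2
\sum_\alpha v_{a\alpha}^2\,
\mathrm{Re}\langle b_{r\alpha}^\dagger b_{r'\alpha}\rangle\\
&+q\sum_rA_j(r)^2\sum_{\alpha<\beta}(v_{a\alpha}-v_{a\beta})^2\,
\mathrm{Re}\langle b_{r\alpha}^\dagger b_{r\beta}\rangle .
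\end{align*}
The squared differences of $A_j$ vanish for $j=0$. For a pixel they sum to
$6[1-\cos(\pi/\ell)]\sum_rA_j^2\leq3\pi^2V_j/\ell^2$. Using
$\rho_r\leq2\nu$ and $\sum_{\alpha<\beta}(v_{a\alpha}-v_{a\beta})^2=d$, we
find
\begin{equation}
\Sigma\leq2d\,\nu V_j\,e_j. \label{eq:Sigma}
\end{equation}

The susceptibility $\chi$ might be large at special values of the bias.
Its integral, however, is a change in population, which (\ref{eq:avg})
controls. This use of concavity is borrowed from the theory of disordered
systems \cite{gg}. Vary $s=s_{ja}$ with the other settings fixed. The
ground-state energy $E(s)$ is concave, and so twice differentiable almost
everywhere. At such a point it is touched from above by the analytic
ground-state energy at the selected atom number. Hence
$\langle Y\rangle=-E'(s)$ and $\chi\leq-E''(s)$ almost everywhere.

Take the weight $\varphi(s)=(1-|s|/\sigma)^{3/4}$. It vanishes at
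$\pm\sigma$, and has $\E\varphi^{-1}=4$ and
$\E\varphi'^2=9/(8\sigma^2)$. Since $-E'$ is nondecreasing, integration by
parts gives $\E[\varphi\chi]\leq-\E[\varphi'\langle Y\rangle]$. Moreover
$Y=\sqrt d\sum_{r,\alpha}A_j(r)v_{a\alpha}\delta n_{r\alpha}$, so
$\langle Y\rangle^2\leq dV_jD_j$. Two applications of the Cauchy--Schwarz
inequality, together with (\ref{eq:avg}), yield
\[
(\E\sqrt\chi)^2\leq4\,\E[\varphi\chi]
\leq\frac{12}{\sqrt8\,\sigma}\,(dV_j\,\E D_j)^{1/2}
\leq\frac{24d\,\nu V_j}g .
\]
Combining this with (\ref{eq:sumrule}) and (\ref{eq:Sigma}), we obtain
\begin{equation}
\E\Var Y_{ja}\leq5d\,\nu V_j\sqrt{e_j/g}. \label{eq:var}
\end{equation}

\subsection{Whole-cloud and pixel measurements}

We can now finish the proof. Set $\kappa=\eta/(2304d)$. By
(\ref{eq:avg}), (\ref{eq:var}) and Markov's inequality, the three bounds
\[
D_j\leq\frac{24\eps\nu^2V_j}{d\eta},\qquad
\cN_j^\perp\leq\frac{\nu V_j}{256d},\qquad
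\sum_a\Var Y_{ja}\leq\frac{15d^2}\eta\,\nu V_j\sqrt{\frac{e_j}g}
\]
hold together with probability at least $1-\eta$. For small enough
$\eps_0$, the first gives
$\cN_j\geq\nu V_j/8-(dV_jD_j)^{1/2}\geq\nu V_j/16$. The second then
verifies the condition in (\ref{eq:criterion}), and the third gives
(\ref{eq:main}). At $q=q_*$ we have $\sqrt{q_*/g}\leq2\sqrt K/N$ and
$q_*=KU_1/(d\nu V^2)\leq KJ/\ell^2$. With (\ref{eq:HL}), this gives
(\ref{eq:heis}) and completes the proof.

The two kinds of squeezing coexist in one state. By Markov's inequality
again, with probability at least $1-\eta-\sqrt\eta$ the bounds
(\ref{eq:heis}) hold for the whole cloud and for a fraction $1-\sqrt\eta$
of the pixels. A rotation within one pixel does not affect the signal from
another, so one image estimates $2f$ angles in every pixel. For fixed,
sufficiently large $\ell$, the number of squeezed modes is proportional to
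$N$.

For comparison, linearizing $H$ about the coherent state at zero bias gives
the noise ratio $[(\epsilon_k+q)/(\epsilon_k+q+2g)]^{1/2}$ at kinetic energy
$\epsilon_k$. Equation (\ref{eq:main}) shows that the nonlinear terms cost
at most a constant factor relative to this estimate, all the way to the
Heisenberg scale.

\section{Experimental considerations}

As $q\to\infty$ at fixed $N$, the ground state tends to a scalar condensate
with every atom in $|\psi\rangle$. For $f=1$ this is an uncorrelated polar
state, as in Ref.~\cite{sau}. The ground state at fixed $N$ is
nondegenerate for all $q>0$. By the adiabatic theorem, a sufficiently slow
ramp from large $q$ therefore prepares the state of our theorem to any
accuracy. The linearized gap at $q_*$ is of order $g/N$, which suggests a
ramp time of order $N\hbar/g$, but we have not proved such a bound. A fixed
degree of squeezing is less demanding, since (\ref{eq:main}) then allows a
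value of $q$ independent of $N$.

If the lattice is read as a grid of spacing $\Delta r$ for a gas of density
$n$ and scattering length $a_s$, then $U/J\simeq8\pi a_s/\Delta r$ and
$U/g=dU/(U_1n\,\Delta r^3)$. Condition (\ref{eq:regime}) thus asks for cells
that are much larger than the scattering length and contain many atoms. We
do not take a continuum limit.

The theorem concerns scaling. Its constants are far from optimal, and it
does not give a figure in decibels for present samples or revise the
estimates of Ref.~\cite{sau} for a quench. It assumes zero temperature, no
atom loss and the fast-driving limit of section~\ref{sec:control}. At
$q_*$ the population variances are at most of order one, so direct readout
requires counting errors that do not grow with $N$.

\section{Conclusion}

We have shown that contact interactions of fixed strength, assisted by
one-atom fields, can squeeze all $2f$ fluctuation planes of an extended
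spin-$f$ lattice gas with the optimal scaling $\xi^2\sim1/N$. The same
state supports imaging whose squeezing improves at least in proportion to
the pixel width. The central step is inequality (\ref{eq:key}), in which
the extensive energies of trial states with different atom numbers cancel.
It remains open to prove the result at exactly zero bias, to bound the
preparation time, and to treat the undriven spinor Hamiltonian.

\begin{thebibliography}{99}

\bibitem{ku} M.~Kitagawa and M.~Ueda. Squeezed spin states.
\emph{Phys. Rev. A}, 47:5138, 1993.

\bibitem{wineland} D.~J. Wineland et al. Squeezed atomic states and
projection noise in spectroscopy. \emph{Phys. Rev. A}, 50:67, 1994.

\bibitem{sm} A.~S. S{\o}rensen and K.~M{\o}lmer. Entanglement and extreme
spin squeezing. \emph{Phys. Rev. Lett.}, 86:4431, 2001.

\bibitem{sau} J.~D. Sau, S.~R. Leslie, M.~L. Cohen, and D.~M.
Stamper-Kurn. Spin squeezing of high-spin, spatially extended quantum
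fields. arXiv:1005.0603, 2010.

\bibitem{hamley} C.~D. Hamley et al. Spin-nematic squeezed vacuum in a
quantum gas. \emph{Nature Phys.}, 8:305, 2012.

\bibitem{sinatra} A.~Sinatra et al. Limit of spin squeezing in finite
temperature Bose--Einstein condensates. \emph{Phys. Rev. Lett.},
107:060404, 2011.

\bibitem{block} M.~Block et al. Scalable spin squeezing from finite
temperature easy-plane magnetism. arXiv:2301.09636, 2023.

\bibitem{comparin} T.~Comparin, F.~Mezzacapo, M.~Robert-de-Saint-Vincent,
and T.~Roscilde. Scalable spin squeezing from spontaneous breaking of a
continuous symmetry. \emph{Phys. Rev. Lett.}, 129:113201, 2022.

\bibitem{koyluoglu} N.~U. Koyluoglu et al. Squeezing towards the Heisenberg
limit with locally interacting spins. arXiv:2506.16973, 2025.

\bibitem{bahamnia} S.~Bahamnia, S.~Chaudhary, A.~Duha, and T.~Bilitewski.
Gap-protected Heisenberg-limited squeezing with locally interacting
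multi-level spins. arXiv:2610.02314, 2026.

\bibitem{duha} A.~Duha, L.~Cartwright, and T.~Bilitewski. Scaling and
optimal preparation of spin-squeezed states with engineered gap
protection. arXiv:2611.35113, 2026.

\bibitem{openai} OpenAI. Ground-state condensation in the dilute
hard-sphere gas, and companion manuscripts. Preprints, result 267 at
github.com/openai/math, 2026.

\bibitem{gessner} M.~Gessner, A.~Smerzi, and L.~Pezz\`e. Multiparameter
squeezing for optimal quantum enhancements in sensor networks.
\emph{Nature Commun.}, 11:3817, 2020.

\bibitem{lin} X.~Lin, C.~Qu, C.~Zu, and C.~Zhang. Single-ensemble
multiparameter squeezing with qudits. arXiv:2605.26377, 2026.

\bibitem{ho} T.-L. Ho. Spinor Bose condensates in optical traps.
\emph{Phys. Rev. Lett.}, 81:742, 1998.

\bibitem{choi} S.~Choi, N.~Y. Yao, and M.~D. Lukin. Dynamical engineering
of interactions in qudit ensembles. \emph{Phys. Rev. Lett.}, 119:183603,
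2017.

\bibitem{gleason} A.~M. Gleason. Measures on the closed subspaces of a
Hilbert space. \emph{J. Math. Mech.}, 6:885, 1957.

\bibitem{kt} T.~Koma and H.~Tasaki. Symmetry breaking and finite-size
effects in quantum many-body systems. \emph{J. Stat. Phys.}, 76:745, 1994.

\bibitem{ps} L.~Pitaevskii and S.~Stringari. Uncertainty principle, quantum
fluctuations, and broken symmetries. \emph{J. Low Temp. Phys.}, 85:377,
1991.

\bibitem{gg} S.~Ghirlanda and F.~Guerra. General properties of overlap
probability distributions in disordered spin systems. Towards Parisi
ultrametricity. \emph{J. Phys. A}, 31:9149, 1998.

\end{thebibliography}

\end{document}
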